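# Kempe Flips Cannot Take Markovian Couplings Below Molloy's Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flip dynamics samples proper $q$-colourings of a graph of degree $\Delta$ by exchanging two colours on a Kempe component, with a probability that depends on its size. The best coupling bounds for general graphs come from tuning these probabilities, together with the metric used to compare colourings. We ask how far such tuning can go. We show that it cannot pass $\beta^*\Delta$, where $\beta^*\approx1.489$ is Molloy's constant. If $\Delta$ is large and $\Delta+2\le q\le(\beta^*-\varepsilon)\Delta$, then on almost every $\Delta$-regular graph every Markovian coupling of the flip dynamics needs exponential time to meet, for any fixed, finitely supported flip parameters. Consequently no metric is contracted at more than an exponentially small rate. The obstruction extends strictly beyond $\beta^*\Delta$ whenever components with more than one vertex can be flipped. The proof rests on one dual solution of a local transport problem, valid for all flip parameters at once.

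## 1 Introduction

A Markov chain may forget its starting point quickly even though no step-by-step rule can bring two copies of it together.

Take, for instance, a graph of large degree $\Delta$ without short cycles, and $q=1.4\Delta$ colours. The Glauber dynamics picks a vertex and a colour, and recolours the vertex if the result is proper. Suppose two typical colourings differ only at $v$, which is red in the first and blue in the second. About 49% of the colours are free at $v$, and each offers a chance to remove the disagreement. About 74% of the neighbours of $v$ could turn blue in the first colouring or red in the second, and each offers a chance to create a new one. Since $0.74\Delta>0.49q$, the disagreement tends to spread. The two effects balance at $q=\beta^*\Delta$, where
$$\beta^*=2-e^{-1/\beta^*}\approx1.489 .$$
Above this value, coupling arguments do succeed on graphs of large girth (Molloy 2004; Hayes 2003; Dyer, Frieze, Hayes and Vigoda 2013).

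A natural remedy is to give the chain more moves. When a neighbour of $v$ turns blue in the first colouring, it might exchange colours with $v$ in the second, leaving only one disagreement. This is the idea behind the *flip dynamics* of Vigoda (2000), a variant of the algorithm of Wang, Swendsen and Kotecký (1989). With it, Vigoda lowered the bound $q>2\Delta$ of Jerrum (1995) for general graphs to $q>11\Delta/6$.

Chen and Moitra (2018) and Chen, Delcourt, Moitra, Perarnau and Postle (2019) showed that no choice of flip parameters gives one-step contraction in the Hamming metric below $11\Delta/6$. That obstruction uses a few special pairs of colourings, and the same authors got past it, both by running the coupling for several steps and by changing the metric. Carlson and Vigoda (2025) chose new parameters and a new metric, and reached $1.809\Delta$. These results leave open whether further changes of parameters, metric and coupling could eventually reach $(1+\varepsilon)\Delta$.

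We show that they cannot. Below $\beta^*\Delta$, on a random regular graph, any two copies of the flip dynamics that are coupled one step at a time, and start well apart with one of them typical, remain apart for an exponentially long time. To our knowledge, no earlier lower bound for this chain covers all metrics or all Markovian couplings.

For single-site moves the value $\beta^*$ is what the count above suggests. The main task is to show that larger flips never repay their cost. Matching a flip in one copy against a flip in the other can prevent a disagreement, but an unmatched flip creates several, and there are infinitely many parameters to adjust. We find that, in the environment supplied by a typical colouring, every size of flip beyond the first makes a strictly positive contribution to our lower bound on the growth of disagreement.

Several ingredients come from earlier work. The grouping of flips by colour around a disagreement is Vigoda's, and the use of linear programming duality follows Chen et al. (2019). Local uniformity of colourings goes back to Dyer and Frieze (2003), and keeping one copy stationary to Hayes and Vigoda (2006). Kumar and Ramesh (2001) used a drift away from agreement to rule out all Markovian couplings of a chain on matchings.

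### 1.1 Plan of paper

Section 2 defines the chain and the couplings. In §3 we bound the effect of one step under an arbitrary coupling (Theorem 1), and average the bound over a tree-like environment (Theorem 2). Section 4 contains our main result, Theorem 4, and its consequences for metrics and perfect sampling. In §5 we compare these with known bounds, and §6 concludes. Three appendices contain the remaining proofs.

## 2 Preliminaries

Let $G$ be a $\Delta$-regular graph on $n$ vertices, and let $q\ge\Delta+2$. Write $\Omega$ for the set of proper $q$-colourings, $\pi$ for the uniform law on $\Omega$, and $H$ for Hamming distance. A property holds for *almost every* $\Delta$-regular graph if its probability under the uniform law tends to 1 as $n\to\infty$ with $\Delta n$ even.

A *flip* $F$ of $x\in\Omega$ consists of a pair of distinct colours and a connected component of the subgraph induced by those colours. Exchanging the two colours on the component gives $x^F\in\Omega$. Set notation applied to $F$ refers to the component.

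*Flip parameters* are numbers $p=(p_1,p_2,\ldots)$ with $p_1=1$ and $0\le p_j\le j$. We do not require them to be monotone. They have *height* at most $W$ if every $p_j\le W$, and *range* $K$ if $p_j=0$ for all $j>K$. The flip dynamics performs each flip $F$ with probability
$$p_{|F|}/(nq),$$
and otherwise performs the *null flip*, which is empty and changes nothing. The chain is symmetric and irreducible, so it is reversible with respect to $\pi$. Range 1 gives the Glauber dynamics. The parameters of Vigoda, of Chen et al., and of Carlson and Vigoda have height 1 and range 6.

### 2.1 Couplings and disagreements

A *Markovian coupling* is a process $(X_t,Y_t)$, adapted to a filtration $(\mathcal F_t)$, such that given $\mathcal F_t$ each coordinate makes one step of the flip dynamics. The joint step may depend on the whole past and on extra randomness. Such couplings are also called causal or co-adapted. We write $H_t=H(X_t,Y_t)$.

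Fix $x,y\in\Omega$. For flips $F$ of $x$ and $F'$ of $y$, possibly null, put
$$\delta(F,F')=H(x^F,y^{F'})-H(x,y).$$
A coupling determines the joint law of $(F,F')$, but it cannot alter the marginals. We therefore look for *scores* $g$ and $h$ satisfying
$$\delta(F,F')\ge g(F)+h(F')\qquad\text{for all }F,F'. \tag{1}$$
The mean of the right side is the same for every coupling.

## 3 Bounds from local structure

### 3.1 The neighbourhood of a disagreement

Fix $x\in\Omega$, a vertex $v$, and distinct colours $a=x(v)$, $b$ and $c$. Let $w_1,\ldots,w_k$ be the neighbours of $v$ coloured $c$. For $e\in\{a,b\}$, let $T_i^e$ be the component of $w_i$ in the subgraph of $G-v$ induced by the colours $c$ and $e$. Put
$$A_i=|T_i^a|,\qquad B_i=|T_i^b|,\qquad \Gamma=\bigcup_i\,(T_i^a\cup T_i^b).$$

Given an integer $M\ge1$, call $(v,b,c)$ *tame* if $|\Gamma|\le M$ and $\Gamma\cup\{v\}$ induces a tree. In that case the sets $T_i^a\cup T_i^b$ are disjoint, $T_i^a\cap T_i^b=\{w_i\}$, and the $w_i$ are the only neighbours of $v$ in $\Gamma$. The *type* of a tame triple is the multiset of pairs $(A_i,B_i)$. Its *size* is $|\Gamma|=\sum A_i+\sum B_i-k$.

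Define $u(A,B)$ by Table 1, and let $u_A$ be its value for $B\ge2$, which is also its maximum over $B$.

| $A$ | 1 | 2 | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|---|---|
| $B=1$ | $1/2$ | $1$ | $4/3$ | $4/3$ | $1$ | $1/2$ | $0$ |
| $B\ge2$ | $1$ | $4/3$ | $4/3$ | $4/3$ | $1$ | $1/2$ | $0$ |

*Table 1: The values $u(A,B)$.*

By inspection,
$$0\le u(A,B)\le A,\qquad u(A,B)+u(B,A)\le A+B-1. \tag{2}$$
Writing $\Sigma A=\sum_iA_i$, define
$$\sigma_a=\min\Big\{2,\ \ \Sigma A-\frac{k+1}2,\ \ \min_i\big(\Sigma A-A_i-u(A_i,B_i)\big)\Big\}. \tag{3}$$
Define $\sigma_b$ in the same way, with $A$ and $B$ interchanged. Both lie in $[-4/3,2]$, and both equal $-1/2$ when $k=0$. Finally put
$$\Phi=p_{1+\Sigma A}\,\sigma_a+p_{1+\Sigma B}\,\sigma_b+\sum_{i=1}^k\big\{p_{A_i}u(A_i,B_i)+p_{B_i}u(B_i,A_i)\big\}. \tag{4}$$
This depends only on $p$ and the type, and $|\Phi|\le W(4+3k)$.

### 3.2 Bounds when many vertices disagree

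Let $x,y\in\Omega$, and let $D$ be the set of vertices where they differ. A *pair* $(v,c)$ consists of a vertex $v\in D$ and a colour $c\notin\{x(v),y(v)\}$. We apply the definitions of §3.1 to $x$, with $b=y(v)$, and write $\Gamma(v,c)$ and $\Phi(v,c)$.

A family $\mathcal C$ of tame pairs is *separated* if the sets $\Gamma(v,c)$ are disjoint and, for each $(v,c)\in\mathcal C$:

- $\Gamma(v,c)$ contains no vertex of $D$ and has no neighbour in $D\setminus\{v\}$;
- no neighbour of $v$ in $D$ has colour $c$ in $y$.

**Theorem 1.** *Let $p$ have height at most $W$ and range $K$, and let $\mathcal C$ be separated. For every coupling of one step from $(x,y)$ there is a random variable $Z\le\delta(F,F')$ such that*
$$\mathbb EZ\ge\frac1{nq}\Big\{\sum_{(v,c)\in\mathcal C}\big(\Phi(v,c)+2W\big)-2Wq|D|\Big\}, \tag{5}$$
$$|Z|\le4K,\qquad \mathbb EZ^2\le36KW|D|/n. \tag{6}$$

**Proof.** For $(v,c)\in\mathcal C$ put $S^e=\{v\}\cup\bigcup_iT_i^e$. The two colourings agree on $\Gamma(v,c)$ and on all its neighbours other than $v$. They also give colour $c$ to the same neighbours of $v$. Hence the following are flips. We call them *special* for $(v,c)$, and score them as shown.

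| Colours | Flip of $x$ | Score $g$ | Flip of $y$ | Score $h$ |
|---|---|---|---|---|
| $\{a,c\}$ | $S^a$ | $\sigma_a$ | $T_i^a$ | $u(A_i,B_i)$ |
| $\{b,c\}$ | $T_i^b$ | $u(B_i,A_i)$ | $S^b$ | $\sigma_b$ |

Because $\mathcal C$ is separated, no flip is special for two pairs. Every other flip $F$, of either colouring, receives the score $-|F\cap D|$. By (2) and (3), a special flip $F$ has score at most $|F\setminus D|$. We verify (1) in three cases.

*Neither flip is special.* Only disagreements in $F\cup F'$ can disappear, so $\delta\ge-|F\cap D|-|F'\cap D|$.

*One flip, say $F$, is special for $(v,c)$, and $F'$ is not special for that pair.* A vertex $z\in F\setminus D$ continues to agree only if $F'$ contains $z$ and has the same colours as $F$. The unique such flip of $y$ is special for $(v,c)$. Thus every vertex of $F\setminus D$ becomes a disagreement. Moreover $F$ alone cannot remove the disagreement at $v$, since $c\ne b$.

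If $F'$ is not special, it follows that $\delta\ge|F\setminus D|-|F'\cap D|$. If $F'$ is special for a different pair $(v',c')$, the same reasoning applies to $F'$, and the sets $F\setminus D$ and $F'\setminus D$ are disjoint. No disagreement disappears, because $v=v'$ forces $c\ne c'$. So $\delta=|F\setminus D|+|F'\setminus D|$. Either way (1) holds. The argument with the two colourings interchanged is identical.

*Both flips are special for the same pair.* Direct counting gives
$$\begin{aligned}
\delta(S^a,T_i^a)&=\Sigma A-A_i, &\qquad \delta(T_i^b,S^b)&=\Sigma B-B_i,\\
\delta(S^a,S^b)&=\Sigma A+\Sigma B-k-1, &\qquad \delta(T_i^b,T_l^a)&=B_i+A_l-\mathbf 1\{i=l\}.
\end{aligned}$$
In the first three instances (1) follows from (3), and in the last from (2).

Now take $Z=g(F)+h(F')$. The special flips contribute $\sum_{\mathcal C}\Phi/(nq)$ to its mean. A non-special flip of $x$ containing $v\in D$ is determined by $v$ and its other colour $c$, and $(v,c)\notin\mathcal C$. Therefore
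$$\sum_{F\text{ not special}}p_{|F|}\,|F\cap D|\le W\big(q|D|-|\mathcal C|\big). \tag{7}$$
The same holds for $y$, and (5) follows.

Special scores have absolute value at most 2. Other scores of flips with positive probability have absolute value at most $K$. So $|Z|\le4K$. Each colouring has at most $(q+\Delta)|D|\le2q|D|$ special flips. Together with (7) this gives
$$\mathbb Eg(F)^2\le(8W+KW)|D|/n\le 9KW|D|/n,$$
and likewise for $h$. Hence (6). $\square$

### 3.3 Bounds in a tree-like environment

Put $\alpha=\Delta/q$. In a random colouring of a tree of large degree, the number of children with a given colour is approximately Poisson with mean $\alpha$. This suggests the following law $P_\alpha$ on types.

Let $k$ be Poisson with mean $\alpha\le1$. Independently, let the $A_i$ and $B_i$ be independent copies of the total size of a Galton–Watson tree with Poisson$(\alpha)$ offspring. These sizes are almost surely finite, and have the Borel law
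$$r_j=e^{-\alpha j}(\alpha j)^{j-1}/j!,\qquad j\ge1.$$
Define $\Lambda(\alpha,p)$ to be the mean of $\Phi$ under $P_\alpha$.

**Theorem 2.** *There are continuous functions $C_j$, not depending on $p$, such that*
$$\Lambda(\alpha,p)=e^{-\alpha}\big\{\alpha(2-e^{-\alpha})-1\big\}+2\sum_{j\ge2}p_jC_j(\alpha), \tag{8}$$
*and $C_j(\alpha)>0$ for every $j\ge2$ and every $\alpha\in(2/3,1]$.*

**Proof.** See Appendix A. $\square$

### 3.4 Special case

For the Glauber dynamics only the first term of (8) remains. It can be written as
$$\alpha\{1-(1-e^{-\alpha})^2\}-e^{-\alpha},$$
which is the comparison made in the Introduction. The function $\alpha(2-e^{-\alpha})$ is increasing, and equals 1 at $\alpha^*=1/\beta^*\approx0.6716$. So the first term of (8) is positive exactly when $\alpha>\alpha^*$. Note that $\alpha^*>2/3$, so that Theorem 2 applies on a neighbourhood of this point.

## 4 Implications

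Given $\theta,\kappa>0$ and parameters $p$ of range $K$, put $t^*=\lfloor e^{\kappa n/K}\rfloor$. We say that the flip dynamics on $G$ *resists coupling*, with constants $(\theta,\kappa)$, if there is a set $\mathcal X\subseteq\Omega$ with $\pi(\mathcal X)\ge1-e^{-\kappa n/K}$ for which the following holds. For every $x\in\mathcal X$, every $y\in\Omega$ with $H(x,y)\ge2\theta n$, and every Markovian coupling started at $(x,y)$,
$$\Pr\big(H_t\ge\theta n\text{ for all }t\le t^*,\ \text{ and }\ H_{t^*}\ge2\theta n\big)\ge1-e^{-\kappa n/K}. \tag{9}$$
We shall always have $\theta<1/2$. A suitable $y$ then exists for every $x$, obtained by permuting the colours cyclically.

**Theorem 3.** *Fix $W\ge1$ and $\gamma\in(0,1]$. There is $\Delta_0$ such that, whenever $\Delta\ge\Delta_0$ and $\Delta+2\le q\le3\Delta/2$, there are constants $\theta\in(0,1/2)$ and $\kappa>0$ with the following property. On almost every $\Delta$-regular graph, the flip dynamics resists coupling with these constants, simultaneously for all $p$ of height at most $W$ and range $K\le n/(\log n)^2$ that satisfy $\Lambda(\Delta/q,p)\ge\gamma$.*

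**Proof.** See Appendix C. $\square$

### 4.1 A limit for all flip parameters

**Theorem 4.** *Fix $\varepsilon>0$ and $W\ge1$. Let $\Delta\ge\Delta_0(\varepsilon,W)$ and*
$$\Delta+2\le q\le(\beta^*-\varepsilon)\Delta .$$
*On almost every $\Delta$-regular graph, the flip dynamics resists coupling for every choice of flip parameters of height at most $W$ and range $K\le n/(\log n)^2$. The constants $\theta$ and $\kappa$ depend only on $\varepsilon,W,\Delta$ and $q$.*

**Proof.** Here $\alpha$ lies in $[1/(\beta^*-\varepsilon),1]$. On this interval the first term of (8) is at least some $\gamma(\varepsilon)>0$, and all other terms are non-negative. Apply Theorem 3. $\square$

For fixed parameters the time $t^*$ is exponential in $n$. It remains superpolynomial when components of up to $n/(\log n)^2$ vertices can be flipped.

Flipping anything larger than a single vertex pushes the obstruction past Molloy's constant.

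**Theorem 5.** *Fix parameters $p$ of finite range, with $p_j>0$ for some $j\ge2$. There are $\varepsilon>0$ and $\Delta_0$ such that, for $\Delta\ge\Delta_0$ and $\Delta+2\le q\le(\beta^*+\varepsilon)\Delta$, the flip dynamics resists coupling on almost every $\Delta$-regular graph.*

**Proof.** By Theorem 2, $\Lambda(\cdot,p)$ is continuous and strictly positive on $[\alpha^*,1]$, including at $\alpha^*$. It is therefore bounded below by a positive constant on a slightly larger subinterval of $(2/3,1]$. Apply Theorem 3. $\square$

### 4.2 Arbitrary metrics

Say that a metric $d$ on $\Omega$ is *contracted at rate* $\zeta\in[0,1]$ if every $x,y\in\Omega$ admit a coupling of one step with
$$\mathbb E\,d(X_1,Y_1)\le(1-\zeta)\,d(x,y).$$
This is what path coupling establishes (Bubley and Dyer 1997). Equivalently, the curvature of Ollivier (2009) is at least $\zeta$. The next result needs no bound on the diameter of $d$.

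**Corollary 1.** *In the setting of Theorem 4 or Theorem 5, and for large $n$, a metric can be contracted at rate $\zeta$ only if $\zeta\le2e^{-\kappa n/K}$.*

**Proof.** Put
$$\phi(x)=\min\{d(x,y):H(x,y)\ge2\theta n\}>0.$$
Draw $X_0$ from $\pi$, let $Y_0$ attain this minimum, and iterate the contracting coupling. By Markov's inequality,
$$\Pr\{d(X_{t^*},Y_{t^*})\ge\phi(X_0)\}\le(1-\zeta)^{t^*}.$$
By (9), $H_{t^*}\ge2\theta n$ except with probability $2e^{-\kappa n/K}$, and in that case $\phi(X_{t^*})\le d(X_{t^*},Y_{t^*})$. Hence
$$\Pr\{\phi(X_{t^*})\ge\phi(X_0)\}\le(1-\zeta)^{t^*}+2e^{-\kappa n/K}.$$
By reversibility $(X_0,X_{t^*})$ is exchangeable, so the left side is at least $1/2$. For large $n$ we get $(1-\zeta)^{t^*}\ge1/4$, and so $\zeta\le(\log4)/t^*\le2e^{-\kappa n/K}$. $\square$

### 4.3 Implications for perfect sampling

Coupling from the past (Propp and Wilson 1996) represents the steps of a chain by independent, identically distributed random maps. It stops when their backward composition is constant.

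**Corollary 2.** *In the setting of Theorem 4 or Theorem 5, for every such representation of the flip dynamics, coupling from the past stops within $t^*$ steps with probability at most $e^{-\kappa n/K}$.*

**Proof.** The backward and forward compositions of $t^*$ maps have the same law. Applying the maps forwards to a pair $(x,y)$ as in (9) gives a Markovian coupling. $\square$

## 5 Comparisons with other bounds

**Hamming contraction.** The obstruction of Chen and Moitra (2018) and Chen et al. (2019) holds up to the larger value $11\Delta/6$, but concerns one step and one metric. Ours holds for every metric and every Markovian coupling. Together with the result of Carlson and Vigoda (2025), Corollary 1 places between $\beta^*$ and $1.809$ the smallest ratio $q/\Delta$ at which a fixed flip dynamics of finite range can contract some metric, at an inverse polynomial rate, on all graphs of large degree.

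**Graphs of large girth.** For each $g$, a random regular graph has girth at least $g$ with probability bounded away from zero (Bollobás 1980). So our conclusions also hold for almost every regular graph of girth at least $g$. For girth at least 7 and large degree, Dyer et al. (2013) use coupling to prove $O(n\log n)$ mixing of single-site dynamics when $q\ge(\beta^*+\varepsilon)\Delta$. Theorem 4 stops at the same constant. Theorem 5 shows that, just above it, every fixed flip dynamics with larger moves still resists coupling.

**Mixing times.** The chains themselves are not slow. Hayes and Vigoda (2003) reached $(1+\varepsilon)\Delta$ for large girth and logarithmic degree with a non-Markovian coupling, which Jain, Mizgerd and Vigoda (2026) extended to bounded degree. Chen, Liu, Mani and Moitra (2023) proved optimal mixing for $q\ge\Delta+3$ and sufficiently large girth. Two recent preprints treat general graphs with $(1+\varepsilon)\Delta$ colours (arXiv:2612.26738) and with $\Delta+2$ colours (arXiv:2612.51126). Since $p_1=1$, the spectral gap of the flip dynamics is at least that of the Glauber dynamics. Our results therefore concern the method of proof. None of these mixing results is used in our arguments.

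## 6 Conclusion

1. Tuning the flip parameters, the metric or the one-step coupling cannot take the flip dynamics below $\beta^*\Delta$. The obstruction occurs at typical colourings of typical graphs, so a burn-in period does not remove it.
2. Larger flips help against the worst pairs of colourings, but they are a handicap in a typical tree-like environment. Each size contributes a positive term to (8).
3. We have proved only lower bounds. We do not determine the exact threshold for a given set of parameters, or the best constant for general graphs.
4. The argument needs bounded height and range at most $n/(\log n)^2$. It covers the Wang–Swendsen–Kotecký choice $p_j=j$ truncated at any fixed size, but not the untruncated chain. Nor does it cover flip probabilities that depend on the shape of a component.

## Appendix A. Proof of Theorem 2

The variable $1+\Sigma A$ also has the Borel law. Put
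$$\bar u_j=\mathbb E\,u(j,B_1),\qquad \bar\sigma_j=\mathbb E(\sigma_a\mid 1+\Sigma A=j).$$
Taking expectations in (4), and using the symmetry between $A$ and $B$, gives
$$\Lambda=2\sum_{j\ge1}p_jC_j,\qquad C_j=r_j(\alpha\bar u_j+\bar\sigma_j).$$
Each $C_j$ is continuous in $\alpha$. Write $s=e^{-\alpha}=r_1$.

**Size 1.** Here $\bar u_1=1-s/2$ and $\bar\sigma_1=-1/2$. So $2C_1=s\{\alpha(2-s)-1\}$, which is the first term of (8).

**Size 2.** Here $k=1$ and $A_1=1$, so $\sigma_a=-u(1,B_1)$ and $\bar\sigma_2=-\bar u_1$. Also $\bar u_2=(4-s)/3$. Thus
$$C_2/r_2=\alpha(4-s)/3-1+s/2.$$
The derivative in $\alpha$ is $(4-s)/3+\alpha s/3-s/2>0$. At $\alpha=2/3$ the value is $(5e^{-2/3}-2)/18>0$.

**Sizes 3 to 7.** Now $\bar u_j=u_j$. Conditional on $1+\Sigma A=j$, the probability of an ordered list $(A_1,\ldots,A_k)$ is
$$\frac1{j^{\,j-2}}\cdot\frac{(j-1)!}{k!\prod_iA_i!}\prod_iA_i^{A_i-1}.$$
By Cayley's formula, the $A_i$ are therefore distributed as the sizes of the branches at a fixed root of a uniform labelled tree on $j$ vertices.

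Let $L=\max_iA_i$. The function $A+u_A$ is increasing and $k\le j-L$. So (3) gives
$$\sigma_a\ge\min\{2,\ (j+L-3)/2,\ j-1-L-u_L\}. \tag{A.1}$$
When $L=1$ the right side is non-negative, and there is just one such tree. When $L>(j-1)/2$, the number of trees with largest branch $L$ is
$$\binom{j-1}{L}L^{L-1}(j-L)^{j-L-2}.$$
The remaining counts follow by subtraction from $j^{j-2}$. Table 2 lists the trees with $L\ge2$, in decreasing order of $L$. Its last entry for $j=7$ combines $L=3$ and $L=2$.

| $j$ | $j^{j-2}$ | Numbers of trees | Bounds on $\sigma_a$ from (A.1) | Lower bound on $\bar\sigma_j$ | $\frac23u_j$ |
|---|---|---|---|---|---|
| 3 | 3 | 2 | $-\frac43$ | $-\frac89$ | $\frac89$ |
| 4 | 16 | 9, 6 | $-\frac43,\ -\frac13$ | $-\frac78$ | $\frac89$ |
| 5 | 125 | 64, 36, 24 | $-\frac43,\ -\frac13,\ \frac23$ | $-\frac{244}{375}$ | $\frac23$ |
| 6 | 1296 | 625, 320, 270, 80 | $-1,\ -\frac13,\ \frac23,\ \frac53$ | $-\frac{1255}{3888}$ | $\frac13$ |
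| 7 | 16807 | 7776, 3750, 2880, 2400 | $-\frac12,\ 0,\ \frac23,\ \frac53$ | $\frac{2032}{16807}$ | $0$ |

*Table 2: Conditional means of the score $\sigma_a$.*

In each row the last two entries have non-negative sum. For $j\le6$ we have $u_j>0$, and for $j=7$ the sum is positive. So $\alpha u_j+\bar\sigma_j>0$ whenever $\alpha>2/3$.

**Sizes 8 and above.** If $L\ge7$ then $u_L=0$. If $L\le6$ then $L+u_L\le13/2<j-1$. In both cases (A.1) gives $\sigma_a\ge0$. With positive probability $L=1$, and then $\sigma_a=2$. Hence $C_j>0$. $\square$

## Appendix B. Typical graphs and colourings

Throughout, $\Delta+2\le q\le3\Delta/2$, and we fix an integer $M\ge1$ and a number $\eta\in(0,1]$. Put $\rho=\Delta^{-3/\eta}$.

**Lemma 1.** *For $\Delta\ge161$, almost every $\Delta$-regular graph has the following properties.*

*(i) Every set $U$ of at most $\rho n$ vertices spans at most $(1+\eta)|U|$ edges.*

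*(ii) For any prescribed $R$ and $\omega>0$, all but $\omega n$ of the balls of radius $R$ induce trees.*

**Proof.** We use the configuration model, which gives a simple graph with probability bounded away from zero (Bollobás 1980). The expected number of cycles of length at most $2R+1$ is bounded, which gives (ii).

For (i), let $|U|=s\le\rho n$ and $m=\lfloor(1+\eta)s\rfloor+1$. Choose one half-edge from each of $m$ putative edges inside $U$, and expose their partners in turn. The probability that $U$ spans at least $m$ edges is at most
$$\binom{\Delta s}{m}(2s/n)^m\le(2e\Delta s/n)^{(1+\eta)s}.$$
Summing over the at most $(en/s)^s$ choices of $U$ gives at most
$$\big\{4e^3\Delta^2(s/n)^\eta\big\}^s\le2^{-s}.$$
For each fixed $s$ the left side tends to zero. So does its sum over $s\le\rho n$, by dominated convergence. $\square$

**Lemma 2.** *Suppose (i) holds, and that $x,y\in\Omega$ differ on a set $D$ with $(1+qM)|D|\le\rho n$. Then some separated family contains all but at most $(8\eta Mq+4)|D|$ of the tame pairs.*

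**Proof.** Let $U$ be the union of $D$ and the sets $\Gamma(v,c)$ of all tame pairs. Then $|U|\le(1+qM)|D|$. Every vertex of $U$ is connected to $D$ within $U$. So $G[U]$ has a spanning forest with exactly one vertex of $D$ in each component. By (i), the set $E'$ of edges of $G[U]$ outside this forest satisfies
$$|E'|\le\eta|U|+|D|\le(2\eta Mq+1)|D|.$$

First discard each tame pair whose tree $G[\Gamma(v,c)\cup\{v\}]$ contains an edge of $E'$. For such a pair choose one of these edges nearest to $v$, and orient it away from $v$, say from $z$ to $z'$. The oriented edge determines the pair. Indeed, $v$ is the vertex of $D$ in the forest component of $z$. The colour $c$ is that, in $x$, of the second vertex on the path that follows the forest from $v$ to $z$ and then steps to $z'$. So at most $2|E'|$ pairs are discarded.

The tree of each remaining pair lies in the forest component of $v$. Hence $\Gamma(v,c)$ avoids $D$. These sets are also disjoint, since the forest path to any of their vertices determines both $v$ and $c$.

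Next discard $(v,c)$ if $\Gamma(v,c)$ has a neighbour in $D\setminus\{v\}$, or if $v$ has a neighbour in $D$ coloured $c$ in $y$. In either case the edge responsible joins two forest components, and so belongs to $E'$. An edge with one end in $D$ accounts for at most one pair, by disjointness. An edge with both ends in $D$ accounts for at most two. At most $2|E'|$ further pairs are lost, and the rest are separated. $\square$

For a colouring $x$ and a colour $b\ne x(v)$, let $N_\tau(v,b)$ be the number of colours $c$ for which $(v,b,c)$ is tame of type $\tau$. Call $v$ *good* if, for every $b\ne x(v)$,
$$\sum_{\tau\text{ of size}\le M}\big|N_\tau(v,b)/q-P_\alpha(\tau)\big|\le\eta. \tag{B.1}$$
Otherwise call it *bad*. This depends only on the colours within distance $M+1$ of $v$, and does not involve $p$.

We use the following theorem of Jonasson (2002): for $q\ge\Delta+1$, there is a unique Gibbs measure for uniform proper $q$-colourings of the infinite $\Delta$-regular tree.

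**Lemma 3.** *There is $c_0=c_0(M,\eta)>0$ such that the following holds for all large $\Delta$, with $\omega=e^{-c_0\Delta}$. There is $\kappa_0>0$ such that, for almost every $\Delta$-regular graph,*
$$\pi\{x: x\text{ has more than }4\omega n\text{ bad vertices}\}\le e^{-\kappa_0n}.$$

**Proof.** Consider first the infinite tree rooted at $v$. Colour the root uniformly, and give each child an independent uniform colour different from that of its parent. This law is a Gibbs measure.

Condition on $x(v)=a$, and fix distinct $b,c\ne a$. The numbers of children of a vertex having one or two specified permitted colours are binomial or multinomial, with $\Delta$ or $\Delta-1$ trials and cell probability $1/(q-1)$. As $\Delta\to\infty$ they are approximated by independent Poisson$(\alpha)$ variables, uniformly in $\alpha\in[2/3,1]$. There are finitely many types of size at most $M$, and each is determined by boundedly many such counts. Hence
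$$\mathbb EN_\tau(v,b)/q-P_\alpha(\tau)\to0$$
uniformly.

The $\Delta$ subtrees below $v$ are independent. Changing one of them affects at most two colours $c$, and so changes $N_\tau(v,b)$ by at most 2. The bounded differences inequality (McDiarmid 1989) gives
$$\Pr\big(|N_\tau-\mathbb EN_\tau|>\epsilon q\big)\le2e^{-\epsilon^2\Delta/2}\qquad\text{for every }\epsilon>0.$$
A union bound over $b$ and $\tau$ shows that $v$ is bad with probability at most $\omega=e^{-c_0\Delta}$, for a suitable $c_0$ and all large $\Delta$.

Fix such a $\Delta$, and $q$. There is $R\ge M+2$ such that, given any colours at distance $R$ from the root, the root is bad with probability at most $2\omega$. Otherwise a subsequential limit of the offending conditional laws would be a second Gibbs measure, contrary to Jonasson's theorem.

Now let $G$ satisfy Lemma 1(ii) for this $R$ and $\omega$. Partition the centres of the tree balls greedily into $J=\Delta^{2R+1}$ classes, some possibly empty, with distances exceeding $2R$ inside each class. For one class, condition on all colours outside the balls of radius $R-1$ about its members. The colourings of these balls are then independent, and each centre is bad with probability at most $2\omega$.

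By Hoeffding's inequality, a class of size $n'$ contains more than $2\omega n'+\omega n/J$ bad vertices with probability at most $e^{-2\omega^2n/J^2}$. Sum over the classes, and allow for the at most $\omega n$ remaining vertices. This proves the lemma with $\kappa_0=\omega^2/J^2$. $\square$

## Appendix C. Proof of Theorem 3

### C.1 Choice of constants

The random type with law $P_\alpha$ can be embedded in the one with law $P_1$, which is almost surely finite. So we can choose $M$ such that
$$\mathbb E\big[(6+3k)\,\mathbf 1\{\text{size}>M\}\big]\le\frac{\gamma}{8W}\qquad\text{for all }\alpha\le1. \tag{C.1}$$
Put
$$Q=W(6+3M),\qquad \eta=\frac{\gamma}{8Q(1+8M)},\qquad \theta=\frac{\rho}{3(1+qM)},$$
with $\rho=\Delta^{-3/\eta}$ as before. For every tame pair, $|\Phi|+2W\le Q$.

The quantity $\theta$ is only polynomially small in $\Delta$, whereas $\omega$ in Lemma 3 is exponentially small. We may therefore choose $\Delta_0$ so that Lemmas 1 and 3 apply and
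$$4Q/q\le\gamma/8,\qquad 8Q\omega/\theta\le\gamma/8. \tag{C.2}$$
Fix a graph satisfying those lemmas, with $n$ large. Call a colouring *typical* if it has at most $4\omega n$ bad vertices. None of these choices depends on $p$.

### C.2 One step

Let $x$ be typical, and let $y$ be any colouring with $\theta n\le|D|\le3\theta n$. If $v\in D$ is good for $x$, then (B.1), (C.1) and the hypothesis $\Lambda\ge\gamma$ give
$$\sum_{c:\,(v,c)\text{ tame}}\big(\Phi(v,c)+2W\big)\ge q\big(2W+7\gamma/8-Q\eta\big).$$
For a bad vertex the same sum is at least $-Qq$. So it falls short of the displayed bound by at most $2Qq$.

Apply Theorem 1 to the separated family of Lemma 2. Each discarded pair costs at most $Q$, and so
$$\frac{n}{|D|}\,\mathbb EZ\ \ge\ \frac{7\gamma}8-Q\eta-2Q\,\frac{4\omega}{\theta}-Q\Big(8\eta M+\frac4q\Big)\ \ge\ \frac\gamma2,$$
by (C.2) and the choice of $\eta$.

Put $\lambda=\gamma/(144KW)$ and $\xi=\lambda\gamma\theta/4$. We have $\lambda|Z|\le1$, and $e^{-z}\le1-z+z^2$ for $|z|\le1$. So (6) gives, for every coupling,
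$$\mathbb Ee^{-\lambda\delta}\le\mathbb Ee^{-\lambda Z}\le1-\Big(\frac{\lambda\gamma}2-36KW\lambda^2\Big)\frac{|D|}n\le1-\xi. \tag{C.3}$$

### C.3 Many steps

Consider a Markovian coupling with $H_0\ge2\theta n$. Write
$$N=n/K\ge(\log n)^2,\qquad c_1=\frac{\gamma\theta}{144W},\qquad V_t=e^{-\lambda H_t},$$
so that $\lambda\theta n=c_1N$. Let $\nu$ be the first time at which $X_t$ is not typical or $H_t<\theta n$.

On $\{\nu>t\}$ we claim that
$$\mathbb E(V_{t+1}\mid\mathcal F_t)\le(1-\xi)V_t+2e^{-3c_1N}. \tag{C.4}$$
If $H_t\le3\theta n$, this follows from (C.3). Otherwise $H_{t+1}\ge3\theta n-2K$, and it follows from $e^{2\lambda K}\le2$.

Since $V_0\le e^{-2c_1N}$, iterating (C.4) yields
$$\mathbb EV_{t\wedge\nu}\le e^{-2c_1N}+2te^{-3c_1N},$$
$$\mathbb E(V_t;\,\nu>t)\le(1-\xi)^te^{-2c_1N}+2te^{-3c_1N}.$$
By Markov's inequality,
$$\Pr(\nu\le t,\ H_\nu<\theta n)\le(2t+1)e^{-c_1N}, \tag{C.5}$$
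$$\Pr(\nu>t,\ H_t<2\theta n)\le(1-\xi)^t+2te^{-c_1N}. \tag{C.6}$$

Take $\kappa=\min\{\kappa_0/5,\ c_1\gamma/12\}$. For large $n$ we have $t^*\ge n$, and hence
$$(1-\xi)^{t^*}\le e^{-\xi n}=e^{-c_1\gamma N/4}\le e^{-3\kappa N}.$$

It remains to keep $X_t$ typical. Let $f(x)$ be the probability that the chain started at $x$ visits a colouring that is not typical by time $t^*$. This does not depend on the coupling. By stationarity and Lemma 3,
$$\mathbb E_\pi f\le(t^*+1)e^{-\kappa_0n}.$$
Put $\mathcal X=\{x:f(x)\le e^{-2\kappa N}\}$. For large $n$, Markov's inequality gives $\pi(\mathcal X)\ge1-e^{-\kappa N}$.

For $x\in\mathcal X$, combine this bound on $f(x)$ with (C.5) and (C.6) at $t=t^*$. The event in (9) fails with probability at most
$$e^{-2\kappa N}+(4t^*+1)e^{-c_1N}+e^{-3\kappa N}.$$
For large $n$ this is at most $e^{-\kappa N}$, uniformly over the permitted $p$. $\square$
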